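# Tight Bounds for Drawings of Plane Graphs with Few Segments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case number of segments in straight-line drawings of plane graphs. We prove that every $3$-connected plane graph on $n$ vertices has a convex drawing with at most $2n-2$ segments. The best previous bounds were $\frac52n-3$, and $\frac13(7n-10)$ for triangulations. It follows that every plane graph on $n\geq4$ vertices has a plane drawing with at most $\lfloor\frac52n\rfloor-4$ segments, improving on $\frac13(8n-14)$. Both new bounds are attained for every $n\geq4$.

## 1 Introduction

When consecutive edges of a path are drawn along one line, a single stroke displays them all. This paper asks how many strokes are needed to draw a planar graph.

In a *drawing* of a graph, the vertices are distinct points of the plane, and each edge is a line segment that contains no vertex other than its ends. The drawing is *plane* if edges meet only at common ends. A *segment* is an inclusion-maximal set of edges whose union is a line segment. A *plane graph* comes with an embedding and an outerface, and its plane drawings are required to respect both.

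Dujmović, Eppstein, Suderman and Wood [2] proved that $\frac52n-3$ segments suffice for every $3$-connected plane graph on $n$ vertices, and found examples that need $2n-2$. Durocher and Mondal [3] lowered the upper bound to $\frac13(7n-10)$ for triangulations, and to $\frac14(9n-9)$ for $4$-connected triangulations. Their work also gives $\frac13(8n-14)$ for arbitrary plane graphs, as noted by Kindermann et al. [8]. Goeßmann et al. [5] tabulate these and related bounds.

We close the gap for $3$-connected plane graphs, for plane triangulations, and for arbitrary plane graphs; see Table 1.

**Table 1.** Worst-case number of segments for graphs with $n\geq4$ vertices.

| graph family | previous upper bound | new upper bound | lower bound |
|---|---|---|---|
| plane $3$-connected | $\frac52n-3$ [2] | $2n-2$ | $2n-2$ |
| plane triangulations | $\frac13(7n-10)$ [3] | $2n-2$ | $2n-2$ |
| plane $4$-connected triangulations | $\frac14(9n-9)$ [3] | $2n-2$ | – |
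| plane $2$-connected | $\frac13(8n-14)$ [3, 8] | $\lfloor\frac52n\rfloor-4$ | $\lfloor\frac52n\rfloor-4$ |
| all plane graphs | $\frac13(8n-14)$ [3, 8] | $\lfloor\frac52n\rfloor-4$ | $\lfloor\frac52n\rfloor-4$ |

Three remarks accompany the table.

- Our contribution is the upper bounds. The lower bounds come from examples in [2], which we recall for completeness.
- Dujmović et al. asked for the least $c$ such that $cn+O(1)$ segments suffice for all plane, or all planar, graphs. For plane graphs the answer is $c=\frac52$.
- Our drawings of $3$-connected graphs have at most $2n-2$ distinct edge slopes, which is also best possible. (The arXiv version of [2] states a bound of $2n-10$ slopes. This is a sign slip: the proof there gives $2n-2$, in agreement with the examples in that paper.)

Section 2 contains our main tool, a lemma that moves a drawing slightly while keeping chosen pairs of edges collinear. Section 3 applies it to $3$-connected graphs, and Section 4 treats general plane graphs.

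We next describe related work. Minimising the number of segments for a given plane graph is NP-hard [4]. Essentially tight bounds were already known for some subclasses of $3$-connected graphs: $2n-2$ for plane $3$-trees [2], $\frac n2+3$ for cubic graphs other than $K_4$ [6, 9], and $n+3$ for $4$-regular graphs [5].

Our construction borrows several ideas from [2]. We follow a canonical ordering, keep the upper boundary monotone, and put new vertices either on the extension of an old edge or far above an old vertex. Our "guided gaps" adapt the invariant used there for plane $3$-trees.

The difference is that we do not fix a vertex once it is placed. In [2], a new vertex may cover the tops of many vertical segments, but it can extend only one of them. We regard these segments as meeting at a point at infinity. Moving that point to a finite position, and letting the implicit function theorem adjust the rest of the drawing, extends all of them at once. The device of carrying a rank condition from a degenerate position to a nearby one is familiar from rigidity theory, for example in Whiteley's work on vertex splitting [10].

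### 1.1 Definitions

Graphs are finite and simple, and $n$ and $m$ count the vertices and edges of $G$. The coordinates of a vertex $v$ are $X(v)$ and $Y(v)$. A directed path is *monotone* if $X$ strictly increases along it. "Turns left" and "turns right" are meant strictly, so a monotone path turns left at a vertex exactly when its gradient strictly increases there. A convex polygon is *strictly convex* if its angle at every vertex is less than $\pi$. A simple polygon that turns left at every vertex is strictly convex.

## 2 Alignments

An *alignment* is a pair of edges $wp$ and $wq$ that leave their common end $w$ in opposite directions. We write it as $(p,w,q)$, which we identify with $(q,w,p)$. A segment with $k$ edges contains $k-1$ alignments, and each alignment belongs to one segment. This gives the following.

**Observation 1.** *A plane drawing with $m$ edges and $s$ alignments has $m-s$ segments.* ∎

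A *placement* of a graph $H$ maps its vertices to distinct points, and is viewed as a vector in $\mathbb R^{2|V(H)|}$. Let $H^+$ consist of $H$ and an extra vertex $\infty$ adjacent to some vertices of $H$. An edge $w\infty$ is called a *ray*, and is represented by the vertical half-line going up from $w$. Alignments $(p,w,\infty)$ are allowed, but $\infty$ is never the middle vertex of an alignment.

Put $\hat v=(X(v),Y(v),1)$ for $v\in V(H)$, and $\hat\infty=(0,1,0)$. To a triple $\alpha=(p,w,q)$ associate the polynomial
$$f_\alpha=\det(\hat p,\hat w,\hat q),$$
whose sign is immaterial. It vanishes exactly when $wp$ and $wq$ leave $w$ in equal or opposite directions. In particular, $f_{(p,w,\infty)}=X(w)-X(p)$. A set $A$ of alignments at a placement $\xi$ is *independent* if the gradients $\nabla f_\alpha(\xi)$, $\alpha\in A$, are linearly independent.

We shall add new vertices $z_1,\dots,z_\ell$ far above a placement $\xi$ of $H$, as follows. For each $j$, fix a real number $h_j$ and a function $g_j$ of the placement of $H$. Each $g_j$ is either a constant or the $X$-coordinate of one vertex, and the values $g_j(\xi)$ are distinct. For $t>0$, let $\Phi_t(\eta)$ extend a placement $\eta$ of $H$ by putting
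$$z_j=\bigl(g_j(\eta),\;h_j+1/t\bigr).$$

**Lemma 1.** *Let $A$ be an independent set of alignments of $H^+$ at $\xi$. Choose some of the rays, and replace each chosen ray $w\infty$ by an edge $wz_j$, where $j$ may depend on $w$. Let $A'$ result from making the same replacements in $A$. Then there are placements $\xi_t$ of $H$, with $\xi_t\to\xi$ as $t\to0$, such that the following hold at $\Phi_t(\xi_t)$ for all small $t>0$.*

*(i) $A'$ is an independent set of $|A|$ alignments.*

*(ii) If $g_\ell=X(c)$, the ray $c\infty$ was replaced by $cz_\ell$, and $z_\ell$ is given a ray, then $A'\cup\{(c,z_\ell,\infty)\}$ is an independent set of $|A|+1$ alignments.*

*Proof.* For $\alpha\in A$, let $\alpha'$ be the corresponding member of $A'$. If $\alpha'=\alpha$, define $F_\alpha(\eta,t)=f_\alpha(\eta)$. If $\alpha=(p,w,\infty)$ and $\alpha'=(p,w,z_j)$, define
$$F_\alpha(\eta,t)=\det\bigl(\hat p,\ \hat w,\ (t\,g_j(\eta),\,1+t\,h_j,\,t)\bigr).$$
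The third row equals $\hat\infty$ when $t=0$, and equals $t\hat z_j$ when $t>0$. So in both cases $F_\alpha$ is a polynomial with $F_\alpha(\cdot,0)=f_\alpha$. Moreover, for fixed $t>0$, the function $F_\alpha(\cdot,t)$ is a nonzero constant multiple of $f_{\alpha'}\circ\Phi_t$.

The map $F=(F_\alpha)_{\alpha\in A}$ vanishes at $(\xi,0)$, and its derivative with respect to $\eta$ has rank $|A|$ there. Select $|A|$ coordinates that give a nonsingular minor, and freeze the others. The implicit function theorem provides $\xi_t\to\xi$ with $F(\xi_t,t)=0$. For small $t$ the minor is still nonsingular at $(\xi_t,t)$, and the points of $\Phi_t(\xi_t)$ are distinct.

Thus the two edges of each $\alpha'$ have equal or opposite directions at $\Phi_t(\xi_t)$. As $t\to0$ these directions converge to those of the two edges of $\alpha$. Hence they are opposite for small $t$, and $\alpha'$ is an alignment.

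By the chain rule, a linear dependence among the gradients of the $f_{\alpha'}$ at $\Phi_t(\xi_t)$ gives one among the gradients of the $F_\alpha(\cdot,t)$ at $\xi_t$. The nonsingular minor rules this out, which proves (i).

For (ii), put $f=X(z_\ell)-X(c)$, and note that $f\circ\Phi_t$ is identically zero. Since $z_\ell$ is higher than $c$, the triple $(c,z_\ell,\infty)$ is an alignment. Suppose that $\mu\nabla f+\sum_\alpha\lambda_\alpha\nabla f_{\alpha'}=0$ at $\Phi_t(\xi_t)$. Composing with the derivative of $\Phi_t$ removes the first term, so every $\lambda_\alpha$ is zero as before. Then $\mu=0$, because $\nabla f\neq0$. ∎

## 3 3-Connected Plane Graphs

This section proves our main theorem.

**Theorem 1.** *Let $G$ be a $3$-connected plane graph with $n$ vertices. Then $G$ has a plane drawing with at most $2n-2$ segments, in which the outer boundary forms a triangle and every internal face is strictly convex.*

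One side of the outer triangle may consist of several edges.

We use Kant's canonical ordering [7], which extends the ordering of de Fraysseix, Pach and Pollack [1] for triangulations. Let $v_1v_2$ and $v_1v_n$ be distinct edges on the outerface of $G$. Kant's theorem gives an ordered partition $(V_1,\dots,V_K)$ of $V(G)$ with $V_1=\{v_1,v_2\}$ and $V_K=\{v_n\}$. Writing $G_i$ for the plane subgraph induced by $V_1\cup\dots\cup V_i$, it satisfies the following for $2\leq i\leq K$.

- **(K1)** $G_i$ is $2$-connected, and its outer cycle $C_i$ contains the edge $v_1v_2$ and all of $V_i$.
- **(K2)** $V_i$ induces a path $(z_1,\dots,z_\ell)$. If $\ell\geq2$, then each $z_j$ has degree two in $G_i$.
- **(K3)** If $i<K$, then each vertex of $V_i$ has a neighbour outside $G_i$.

Call a vertex of $G_i$ *active* in $G_i$ if it has a neighbour outside $G_i$. Let $2\leq i<K$. By (K3), the graph $G\setminus V(G_i)$ is connected. It contains $v_n$, so it lies in the outerface of $G_i$. Hence all active vertices are on $C_i$. They include $v_1$ and all of $V_i$.

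Let $r_i$ be the last active vertex on the path $C_i-v_1v_2$, directed from $v_1$ to $v_2$. Split this path into the *upper path* $U_i$ from $v_1$ to $r_i$, and the *right path* $R_i$ between $r_i$ and $v_2$. The right path may be a single vertex. A *gap* is a subpath of $U_i$ between two consecutive active vertices. Let $G_i^+$ be $G_i$ with one ray at each active vertex.

Now let $3\leq i\leq K$. The *predecessors* of $V_i$ are its neighbours $p_1,\dots,p_q$ in $G_{i-1}$, listed in order along $U_{i-1}$. Write $a=p_1$ and $b=p_q$. By (K1) and (K2) we have $q\geq2$, with equality if $\ell\geq2$, and each predecessor has exactly one neighbour in $V_i$. Label $V_i$ so that $az_1$ and $z_\ell b$ are edges. A predecessor is *finished* if it is not active in $G_i$.

The cycle $C_i$ arises from $C_{i-1}$ by replacing the part of $U_{i-1}$ between $a$ and $b$ with $(a,z_1,\dots,z_\ell,b)$. A vertex of $U_{i-1}$ strictly between $a$ and $b$ is therefore inactive in $G_i$. If it was active in $G_{i-1}$, it must be a predecessor. Consequently $p_2,\dots,p_{q-1}$ are finished, and each pair $p_k,p_{k+1}$ bounds a gap of $U_{i-1}$.

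Up to homeomorphism, there is only one way to attach $V_i$ in the outerface of $G_{i-1}$ so that $v_1v_2$ stays on the outerface. Every crossing-free extension of this kind thus has the embedding and outerface of $G_i$.

Finally, consider a drawing of $G_i$ in which $U_i$ is monotone. A gap is *guided* if its ends can be named $w$ and $w'$ so that some edge $pw$ of $G_i$ satisfies both of the following:

- $X(w)$ is strictly between $X(p)$ and $X(w')$;
- $w'$ is strictly below the line through $p$ and $w$.

We then say that $pw$ *guides* the gap. Informally, the extension of $pw$ passes over it.

*Proof of Theorem 1.* For $2\leq i<K$ we construct a plane drawing $D_i$ of $G_i$, together with an independent set $A_i$ of alignments of $G_i^+$ in $D_i$. They satisfy the following invariants.

**Invariant 1:** $U_i$ is monotone, and its vertices other than $v_1$ and $v_2$ lie strictly above the non-vertical line through $v_1$ and $v_2$.

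**Invariant 2:** $R_i$ and the ray at $r_i$ together form the vertical half-line going up from $v_2$. Every alignment along this half-line belongs to $A_i$.

**Invariant 3:** Every internal face is strictly convex, and $U_i$ turns left at each of its inactive vertices.

**Invariant 4:** If $u_i$ is the number of unguided gaps, then
$$|E(G_i^+)|-|A_i|+u_i\;\leq\;2|V(G_i)|.$$

By Invariants 1 and 2, every point of $D_i$ lies on $U_i$ or vertically below it. By Invariant 3, each gap lies on or below the chord joining its ends.

The graph $G_2$ is a cycle. All its vertices are active, since $G$ has minimum degree at least three. In particular $K\geq3$ and $r_2=v_2$. Place the vertices of $U_2$ from left to right on the parabola $y=-x^2$, and let $A_2=\emptyset$. (If this reverses the orientation of the embedding, we reflect the final drawing.) Each gap is a single edge, and is guided by an adjacent edge of $U_2$. So $u_2=0$ and $|E(G_2^+)|=2|V(G_2)|$, and the invariants hold.

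Now let $3\leq i\leq K$, and suppose that $D_{i-1}$ and $A_{i-1}$ are given.

**Case 1. No predecessor is finished.** Then $i<K$ and $q=2$, and $a$ and $b$ bound a gap. We leave $D_{i-1}$ in place.

Choose a point $s$ strictly above the chord $ab$, with $X(a)<X(s)<X(b)$. If the gap is guided by an edge $pw$, where $w\in\{a,b\}$, choose $s$ on the line through $p$ and $w$. This is possible because the other end of the gap is strictly below that line.

The quadratic function whose graph passes through $a$, $s$ and $b$ is strictly concave. Place $z_1,\dots,z_\ell$ from left to right on its graph, strictly between $a$ and $b$. In the guided case, do this so that the neighbour $z$ of $w$ in $V_i$ is at $s$.

The path $(a,z_1,\dots,z_\ell,b)$ is monotone and turns right at each $z_j$. Apart from its ends, it lies strictly above the chord $ab$, and hence above $D_{i-1}$. So there are no crossings, and the path forms a strictly convex face with the old gap. No old vertex becomes inactive, and $R_i=R_{i-1}$. The new gaps are the edges of the new path, and each is guided by an adjacent edge of that path.

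If the old gap was unguided, put $A_i=A_{i-1}$. Then $u_i\leq u_{i-1}-1$.

If it was guided, put $A_i=A_{i-1}\cup\{(p,w,z)\}$. Then $u_i\leq u_{i-1}$. The partial derivative of $f_{(p,w,z)}$ with respect to $Y(z)$ is $\pm(X(w)-X(p))\neq0$, while the polynomials of $A_{i-1}$ do not involve $z$. Hence $A_i$ is independent.

In both situations Invariants 1–3 hold. We have added $\ell+1$ edges and $\ell$ rays, so the left side of Invariant 4 grows by at most $(2\ell+1)-1=2\ell$. Thus Invariant 4 holds as well.

**Case 2. Some predecessor is finished.** There are three subcases.

- **(a)** $b=r_{i-1}$ and $b$ is finished. Put $c=b$.
- **(b)** Neither $a$ nor $b$ is finished. Then $q\geq3$ and $\ell=1$. Put $c=p_2$.
- **(c)** At least one of $a$ and $b$ is finished, and (a) does not apply.

The last step $i=K$ belongs to (a).

Using the coordinates of $D_{i-1}$, choose numbers $x_1<\dots<x_\ell$ greater than $X(a)$. We require $x_\ell=X(c)$ in (a) and (b), and $x_\ell<X(b)$ in (c). Put $h_j=-x_j^2$. Let $g_j$ be the constant $x_j$, except that in (a) and (b) we let $g_\ell$ be the coordinate function $X(c)$.

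Apply Lemma 1 to $A_{i-1}$, replacing the ray at each finished predecessor by the edge from that predecessor to $V_i$. Let $A'$ be the resulting set of alignments. Let $D(t)$ be obtained by drawing all edges of $G_i$ straight at the placement $\Phi_t(\xi_t)$.

**Claim 1.** *For all small $t>0$, $D(t)$ is a plane drawing of $G_i$ with strictly convex internal faces, in which $R_{i-1}$ runs vertically upwards from $v_2$.*

*Proof.* The old vertices converge to their positions in $D_{i-1}$. So for small $t$ they give a plane drawing of $G_{i-1}$ that satisfies Invariants 1 and 3, these being open conditions.

The ray at $r_{i-1}$ is kept in (b) and (c). In (a) it is replaced by $bz_\ell$, which also points vertically upwards. By Invariant 2 for $D_{i-1}$, the alignments in $A'$ then force each successive edge of $R_{i-1}$, from $r_{i-1}$ down to $v_2$, to stay vertical. Hence the drawing of $G_{i-1}$ still lies on or vertically below $U_{i-1}$.

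We record three facts about the new edges as $t\to0$.

1. The direction from a predecessor to its neighbour in $V_i$ tends to the upward vertical.
2. The direction of each edge of $U_{i-1}$, and of each edge $z_jz_{j+1}$, tends to a non-vertical limit.
3. For small $t$, the path $Q=(a,z_1,\dots,z_\ell)$ is monotone and turns right at each internal vertex.

The third fact follows from the first two at $z_1$, and from the choice of the $h_j$ at the other vertices.

For small $t$, all new edges lie in the strip $X(a)\leq x\leq X(b)$. By facts 1 and 2, each edge from a predecessor to $V_i$ lies strictly above $U_{i-1}$, except at its lower end. The edges $z_jz_{j+1}$ lie above the entire old drawing. So new edges meet the old drawing only at their own old ends.

If $\ell=1$, the new edges share the end $z_1$. No two of them overlap, since otherwise one would contain the lower end of the other. If $\ell\geq2$, the new edges form the monotone path $Q$ followed by $z_\ell b$, which goes to the right or vertically down. In either situation there is no crossing. The set $V_i$ is drawn in the old outerface, and nothing lies below the line through $v_1$ and $v_2$. So the embedding and outerface are correct.

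Each new internal face is bounded by a gap from $p_k$ to $p_{k+1}$, followed by the path $(p_{k+1},z_\ell,\dots,z_1,p_k)$. We check that this polygon turns left everywhere. At internal vertices of the gap this is Invariant 3. At $p_k$ and $p_{k+1}$ it follows from facts 1 and 2. If $\ell\geq2$, the same two facts apply at $z_1$ and $z_\ell$, and fact 3 applies at the other $z_j$, where $Q$ is traversed backwards. If $\ell=1$, the polygon turns left at $z_1$ because $z_1$ is above the line through $p_k$ and $p_{k+1}$. Hence each new face is strictly convex. ∎

For $i<K$, define $A_i=A'\cup\{(c,z_\ell,\infty)\}$ in (a) and (b), and $A_i=A'$ in (c). By Lemma 1, this is an independent set of alignments of $G_i^+$ in $D(t)$ for small $t$.

**Claim 2.** *If $i<K$, then $D_i=D(t)$ and $A_i$ satisfy the four invariants for all small $t>0$.*

*Proof.* In (a) we have $r_i=z_\ell$. The path $U_i$ follows $U_{i-1}$ as far as $a$ and then follows $Q$. The path $R_i$ is $R_{i-1}$ extended by the vertical edge $bz_\ell$. Its alignments at old vertices are in $A'$, and we have added the alignment at $z_\ell$.

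In (b) and (c) we have $r_i=r_{i-1}$ and $R_i=R_{i-1}$. The path $U_i$ arises from $U_{i-1}$ by substituting the monotone path $(a,z_1,\dots,z_\ell,b)$. Thus Invariants 1 and 2 hold in every subcase.

For Invariant 3, the faces were handled in Claim 1. The only old vertices of $U_i$ whose activity or incident path edges can have changed are $a$ and $b$. If $a$ is finished, then $a\neq v_1$, and $U_i$ turns left at $a$ because the gradient of $az_1$ tends to $+\infty$. If $b$ is finished and lies on $U_i$, then we are in (c) and $b\ne r_i$. Here $U_i$ turns left at $b$ because the gradient of $z_\ell b$ tends to $-\infty$.

Next we bound $u_i$. A gap of $U_i$ with no end in $V_i$ is also a gap of $U_{i-1}$. If it was guided, it remains guided, since this is an open condition. Put $z_0=a$. The other gaps are of three kinds.

- *A gap $z_jz_{j+1}$ with $1\leq j<\ell$.* It is guided by $z_{j-1}z_j$, by fact 3.

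- *The gap from $z_\ell$ to the next active vertex $b'$.* This gap exists only in (b) and (c). The line through $z_{\ell-1}$ and $z_\ell$ has positive gradient if $\ell=1$, and bounded gradient otherwise. Since $Y(z_\ell)\to\infty$, the line passes above $b'$ for small $t$. So the gap is guided.

- *The gap ending at $z_1$ and starting at the previous active vertex $a'$.* If $\ell\geq2$, the line through $z_2$ and $z_1$ has bounded gradient and passes above $a'$ for small $t$. If $\ell=1$ and we are in (b) or (c), then $X(z_1)<X(b)$. The line through $b$ and $z_1$ then has negative gradient and passes above $a'$ for small $t$. So this gap can be unguided only in (a).

In passing from $G_{i-1}^+$ to $G_i^+$, we add $q+\ell-1$ ordinary edges and $\ell$ rays, and remove one ray for each finished predecessor. There are exactly $q-2$ finished predecessors in (b), and at least $q-1$ in (a) and (c). The quantities in Invariant 4 therefore change as follows.

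| subcase | edges, including rays | chosen alignments | unguided gaps |
|---|---|---|---|
| (a) | at most $+2\ell$ | $+1$ | at most $+1$ |
| (b) | $+(2\ell+1)$ | $+1$ | no increase |
| (c) | at most $+2\ell$ | no change | no increase |

In each subcase the left side of Invariant 4 grows by at most $2\ell$, as required. ∎

This completes the induction up to $i=K-1$. For $i=K$, take the drawing $D(t)$ of $G$ given by Claim 1. Here $a=v_1$ and $b=r_{K-1}$. The outer boundary consists of the edge $v_1v_2$, a vertical path from $v_2$ to $v_n$, and the edge $v_nv_1$, so it forms a triangle.

The active vertices of $G_{K-1}$ are exactly the neighbours of $v_n$, and so $m=|E(G_{K-1}^+)|$. Every ray has been replaced by an edge to $v_n$. Thus $A'$ consists of $|A_{K-1}|$ alignments between edges of $G$. By Observation 1 and Invariant 4, the number of segments is at most
$$|E(G_{K-1}^+)|-|A_{K-1}|\;\leq\;2|V(G_{K-1})|\;=\;2n-2.\qquad∎$$

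An example of Dujmović et al. shows that Theorem 1 is exact, for slopes as well as for segments.

**Lemma 2** ([2])**.** *For each $n\geq4$, some $n$-vertex plane triangulation needs at least $2n-2$ slopes, and hence at least $2n-2$ segments, in every plane drawing.*

*Proof.* Put $v=(-1,0)$, $w=(1,0)$, and $y_j=(0,j)$ for $1\leq j\leq n-2$. Let $T_n$ be the plane triangulation whose edges are $vw$, all $vy_j$ and $wy_j$, and all $y_jy_{j+1}$. Its outerface is $(v,w,y_{n-2})$, and exactly $2n-2$ edges have an end at one of these three vertices.

In any plane drawing of $T_n$, extend each of these edges to a chord or side of the outer triangle. Each extension joins a corner to a point of the opposite side. They lie on distinct lines, and any two of them meet. So no two are parallel. ∎

The freedom to choose the outerface gains at most a constant in the worst case. For each $n$ divisible by three, [2] gives a triangulation that needs $2n-6$ segments whichever face is outside.

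The proof of Theorem 1 gives no useful bound on the size of the coordinates. On a grid of polynomial size, Kindermann et al. [8] achieve $\frac13(8n-14)$ segments for $3$-connected planar graphs.

**Open Problem 1.** Can $2n+O(1)$ segments be achieved for all $3$-connected plane graphs on a grid of polynomial size?

## 4 General Plane Graphs

We now drop the connectivity assumption. The reduction to triangulations below is the one used in [3, 8]. Combined with Theorem 1, it gives the exact answer.

**Theorem 2.** *Every plane graph $G$ with $n\geq4$ vertices and $m$ edges has a plane drawing with at most*
$$\min\{m,\;5n-8-m\}\;\leq\;\lfloor\tfrac52n\rfloor-4$$
*segments.*

*Proof.* Add $3n-6-m$ edges to obtain a simple plane triangulation whose outerface is contained in that of $G$. Since $n\geq4$, this triangulation is $3$-connected. Draw it by Theorem 1, and then erase the added edges. Erasing an edge splits at most one segment into two. So the resulting drawing of $G$ has at most
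$$(2n-2)+(3n-6-m)=5n-8-m$$
segments. It also has at most $m$ segments. The smaller of these two integers is at most their average, which is $\frac52n-4$. ∎

For even $n$, the next lemma is from [2]. The same construction works for odd $n$.

**Lemma 3.** *For each $n\geq4$, some $2$-connected plane graph on $n$ vertices has exactly $\lfloor\frac52n\rfloor-4$ segments in every plane drawing.*

*Proof.* From the graph $T_n$ of Lemma 2, delete the edges $y_jy_{j+1}$ with $j$ even. The remaining plane graph is $2$-connected, and its number of edges is
$$2n-3+\lfloor\tfrac12(n-2)\rfloor=\lfloor\tfrac52n\rfloor-4.$$
No plane drawing has an alignment at $v$ or $w$, since these are corners of the outer triangle. There is none at any $y_j$ either, since the neighbours of $y_j$ are pairwise adjacent. Observation 1 completes the proof. ∎

Lemma 3 depends on the prescribed embedding. When the embedding may be chosen, Theorem 2 and the $2n-6$ lower bound of [2] place the leading constant between $2$ and $\frac52$. This part of the question of Dujmović et al. remains open.

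**Open Problem 2.** Does every planar graph on $n$ vertices have a plane drawing, in some embedding, with $2n+O(1)$ segments?
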